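\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\TP}{\overline\partial{}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathsf B}
\newcommand{\uu}{\mathbf u}
\newcommand{\cc}{\mathbf c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\jj}{\langle j\rangle}

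\begin{document}
\title{\textbf{The Vanishing Resistivity Limit of the Free-Boundary Problem in Compressible Magnetohydrodynamics:\\ A Sharp Gevrey Threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vanishing resistivity limit of free-boundary compressible inviscid MHD when the magnetic field is perpendicular to the plane of motion and the ideal solution carries a surface current. A resistivity $\lambda$ replaces this current by a layer of width $\sqrt\lambda$, across which the density and the field change by order one. We prove that the limit has a sharp regularity threshold. Every ideal solution of tangential Gevrey index $s<2$ is, on its whole time interval, the limit of resistive solutions, and these are stable under Gevrey-$s$ perturbations. For $s>2$ the limit can fail although the Rayleigh--Taylor sign condition holds: perturbations of size $O(\lambda^\infty)$ give a flat free surface a slope of order one, in a time that tends to zero. When the vacuum field vanishes, this happens for every nonzero surface current. Both results follow from one linear estimate, which is uniform in the original variables and in the low Mach number variables of the layer.
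\end{abstract}

\tableofcontents

\section{Introduction}
A compressible inviscid plasma with magnetic diffusivity $\lambda\ge0$, filling a moving region $\mathcal D_t$, obeys
\begin{equation}\label{MHD}
\begin{cases}
\rho D_tu=B\cdot\nabla B-\nabla\big(p+\tfrac12|B|^2\big),\\
D_t\rho+\rho\dive u=0,\\
D_tB-\lambda\Delta B=B\cdot\nabla u-B\dive u,\qquad \dive B=0 .
\end{cases}
\end{equation}
Here $u,B,\rho,p$ are the velocity, magnetic field, density and pressure, and $D_t=\p_t+u\cdot\nabla$. The system is \emph{resistive} if $\lambda>0$ and \emph{ideal} if $\lambda=0$. We ask whether the ideal free-boundary problem is the limit of the resistive one.

\subsection{Boundary conditions and constraints}
We consider transverse fields, as in a theta pinch:
\[
u=(u_1,u_2,0),\qquad B=(0,0,b),\qquad\text{all unknowns independent of }x_3 .
\]
The plasma is a slab, periodic in $x_1$, between two free surfaces that move with the fluid. Outside it there is a vacuum with a constant field $(0,0,H)$, where $H\in\R$ may be zero. On $\p\mathcal D_t$ we require
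\begin{equation}\label{BC}
p=0,\quad b=H\quad(\lambda>0);\qquad\qquad p+\tfrac12b^2=\tfrac12H^2\quad(\lambda=0).
\end{equation}
For $H=0$ these are the conditions of Zhang \cite{Z2} and of Trakhinin--Wang \cite{TW}, respectively.

\subsubsection*{The surface current}
An ideal plasma may have $b\ne H$ on its boundary, and the jump is a surface current. A resistive plasma cannot, so a boundary layer of amplitude one must form.

\begin{rmk}
For general three-dimensional fields, $\dive B$ solves a heat equation for which a Dirichlet condition on $B$ supplies no boundary value. Transverse fields avoid this difficulty. The constraint holds identically, the vacuum field solves the pre-Maxwell system, and \eqref{BC} is the complete set of interface conditions.
\end{rmk}

\subsubsection*{Equation of state and sign condition}
We treat a liquid. The specific volume $1/\rho=V(p)$ is real analytic on an interval $(p_*,\infty)$ with $p_*<0$, and
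\[
V>0,\qquad \kappa:=-V'>0 .
\]
Put $P=p+\frac12(b^2-H^2)$, which vanishes on the boundary in both problems. The Rayleigh--Taylor sign condition is $-\nabla_nP>0$, where $n$ is the outer normal.

\subsection{History and background}
\subsubsection*{Free-boundary problems at fixed resistivity}
For liquids without a magnetic field, the sign condition gives Sobolev well-posedness \cite{CL,Lind}, and its failure can give ill-posedness \cite{Ebin}. Su \cite{Su} showed that two-dimensional water waves remain well-posed in Gevrey class $2$ without it.

For ideal compressible MHD, Secchi--Trakhinin \cite{ST} solved the plasma-vacuum problem for non-collinear fields. Trakhinin--Wang \cite{TW} solved it for zero vacuum field under the sign condition, and Lindblad--Zhang \cite{LZ} obtained estimates without loss in anisotropic spaces. The resistive problem with $B=0$ on the boundary was studied by Zhang \cite{Z1,Z2}, who proposed the vanishing resistivity limit as the next question. The estimates there use the diffusion to control the Lorentz force, and they degenerate as $\lambda\to0$. See Wang--Xin \cite{WX} for incompressible resistive interfaces with surface tension.

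\subsubsection*{Vanishing dissipation limits}
Lee \cite{Lee} and Chen--Ding \cite{CD} sent viscosity and resistivity to zero for incompressible free-boundary MHD. Lee's field vanishes on the free surface, so there is no surface current. For compressible flows with fixed walls, see \cite{JZ,GWX} for viscous fluids and \cite{LTT} for a conditional criterion. The equations of the analogous thermal layer are studied in \cite{LWY}. We know of no earlier result, positive or negative, on the limit to an ideal compressible free-boundary solution with a surface current.

The closest model for our results is the theory of Prandtl layers. These are valid for analytic data \cite{SC}, and near concave shear flows for Gevrey data \cite{GMM}. They can be unstable in Sobolev spaces \cite{Gr,GN}. Our mechanism is different. It is the magnetic buoyancy instability of Kruskal--Schwarzschild \cite{KS} and Newcomb \cite{New}, acting inside the resistive layer.

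\subsection{Reformulation in Lagrangian coordinates}
Label the particles by $(x,y)\in\Omega=\T\times(0,1)$ so that $dx\,dy$ is the mass element, and let $\Gamma=\p\Omega$. Let $\eta(t,x,y)\in\R^2$ be the flow map. After a choice of units, $\eta-(x,0)$ is $2\pi$-periodic in $x$. Put
\[
g=|\eta_x|^2,\qquad g_{12}=\eta_x\cdot\eta_y,\qquad J=\eta_x\wedge\eta_y .
\]
For $U=(\eta,P,b)$, system \eqref{MHD} becomes $F(U)=0$, where
\begin{equation}\label{F}
\begin{aligned}
F_1&=\eta_x\cdot\eta_{tt}+VP_x, & F_3&=J-V,\\
F_2&=\eta_y\cdot\eta_{tt}+VP_y, & F_4&=(bV)_t-\nu\dive(G\nabla b),
\end{aligned}
\end{equation}
\[
V=V\big(M^2P-\tfrac12(b^2-H^2)\big),\qquad G=\frac1V\begin{pmatrix}|\eta_y|^2&-g_{12}\\-g_{12}&g\end{pmatrix}.
\]
Here $M=1$ and $\nu=\lambda$; other values will arise by scaling. On $\Gamma$ we have $P=0$, and also $b=H$ if $\lambda>0$. The initial data are $(\eta,\eta_t,b)$ at $t=0$. They determine all time derivatives of $U$ at $t=0$. A state is \emph{planar} if $\eta^1=x$ and $\eta^2,P,b$ do not depend on $x$.

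Let $\TP^jf$ be the tensor of $j$-th derivatives of $f$ in $(t,x)$. For a Banach space $\BB$ of functions on $\Omega$, define
\[
|f|_{s,R;\BB}=\sup_t\sum_{j\ge0}\Big(\frac{R^j}{j!}\Big)^{s}\|\TP^jf(t)\|_{\BB}.
\]
We write $f\in\GG^s$ if for each $i$ there is $R>0$ with $|f|_{s,R;H^i}<\infty$. A \emph{compatible perturbation} of a resistive solution $U$ on $[0,T]$ is a smooth $E$ on $[0,T]\times\Omega$ such that $U+E$ satisfies the boundary conditions and $F(U+E)$ vanishes to infinite order at $t=0$.

\begin{thm}[Convergence and stability for $s<2$]\label{A}
Let $1<s<2$, and let $U^0\in\GG^s$ solve the ideal problem on $[-t_0,T]$, where $t_0>0$. For small $\lambda$, the resistive problem has a solution $U^\lambda\in\GG^s$ on $[0,T]$ with the following properties.
\begin{enumerate}
\item There are $R>0$ and a layer $b^{\rm bl}$, equal to $H-b^0$ on $\Gamma$ and decaying exponentially in $\operatorname{dist}(\cdot,\Gamma)/\sqrt\lambda$, such that
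\[
\big|(\eta^\lambda-\eta^0,\ P^\lambda-P^0,\ b^\lambda-b^0-b^{\rm bl})\big|_{s,R;L^\infty}\le C\sqrt\lambda .
\]
Moreover $P^\lambda_y\to P^0_y$ uniformly.
\item For each $R>0$ there are $R',C>0$ such that the following holds for small $\lambda$. If $E\in\GG^s$ is a compatible perturbation with $|E|_{s,R;H^3}\le\lambda$, then the data of $U^\lambda+E$ generate a unique solution $U\in\GG^s$ on $[0,T]$, and
\[
|U-U^\lambda|_{s,R';L^\infty}\le C\lambda^{-1/4}|E|_{s,R;H^3}.
\]
\end{enumerate}
If $U^0$ is planar, so is $U^\lambda$. If $U^0\in\GG^s$ for all $s>1$, the family $U^\lambda$ can be chosen independently of $s$.
\end{thm}

\begin{thm}[Failure of the limit for $s>2$]\label{B}
Let $U^0$ be a planar ideal solution that lies in $\GG^s$ for all $s>1$, and let $U^\lambda$ be the family of Theorem \ref{A}. Suppose that at $(t,y)=(0,0)$
\begin{equation}\label{unst}
a:=P^0_y>0,\qquad b^0\text{ is not in the closed interval with endpoints $0$ and $H$.}
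\end{equation}
Then for every $\bar s>2$ there are $\theta_0>0$, times $t_\lambda\to0$ and compatible perturbations $E^\lambda$ such that
\begin{equation}\label{small}
|E^\lambda|_{\bar s,R;H^i}=O(\lambda^N)\qquad\text{for all }R,i,N,
\end{equation}
while the data of $U^\lambda+E^\lambda$ generate a smooth resistive solution on $[0,t_\lambda]$ with
\[
P_y\ge\frac a2\quad\text{on }y=0,\qquad\qquad \sup_x\Big|\frac{\eta^2_x}{\eta^1_x}(t_\lambda,x,0)\Big|\ge\theta_0 .
\]
\end{thm}

\begin{rmk}~
\begin{enumerate}
\item For $H=0$, condition \eqref{unst} says that the sign condition holds and the surface current is nonzero. The ideal surface is flat, and the resistive surfaces do not converge to it in $C^1$. In particular, no estimate uniform in $\lambda$ bounds the curvature of the surface by tangential Sobolev norms of the data.
\item For $H\ne0$, condition \eqref{unst} includes a reversed field with $|b^0|<|H|$. The fluid pressure is then positive inside the layer.
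\item Solutions satisfying \eqref{unst} exist for any admissible boundary value of $b^0$. With $bV$ constant, the planar ideal system is the $p$-system. Solve it sideways from each end by the Cauchy--Kovalevskaya theorem, with outward acceleration $a$. Join the resulting data at $t=0$ by cutoffs that lie in every Gevrey class, and solve the Cauchy problem for a short time.
\item We do not treat the endpoint $s=2$ or fields with a component in the plane of motion. Theorem \ref{B} does not exclude convergence in $L^2$.
\end{enumerate}
\end{rmk}

\noindent\textbf{List of Notations:}
\begin{itemize}
\item $\delta=\lambda^{1/2}$, $\eps=\lambda^{1/4}$, $\rho=1/V$, and $\nabla=(\p_x,\p_y)$.
\item $X^\perp=(-X^2,X^1)$, $X\wedge Y=X^\perp\cdot Y$, and $(\nabla\xi)^TX=(\xi_x\cdot X,\xi_y\cdot X)$.
\item $\{f,h\}=f_xh_y-f_yh_x$, with the dot product if both are vectors, and $\curl f=\p_yf_1-\p_xf_2$.
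\item $v(b)=V(\frac12(H^2-b^2))$ and $S(b)=bv(b)$. Thus $v'=\kappa b$ and $S'=v+\kappa b^2>0$.
\item Implicit constants never depend on $\lambda$.
\end{itemize}

\subsection{Strategy of the proof}
\subsubsection{The sign condition makes the layer unstable}
Take $H=0$. In the layer $P\approx0$, so $p\approx-b^2/2$, and the demagnetized fluid next to the vacuum is denser than the fluid below it. The sign condition says that the effective gravity points inward. Heavy fluid therefore lies on top of light fluid. Waves of length $\delta$ grow at the rate $\delta^{-1/2}$, which explains the index $2$.

\subsubsection{Uniform estimates}
We use Gevrey norms with a decreasing radius, in the manner of \cite{KV}. A time integration gains one unit of a certain index, and a tangential derivative costs $s$ units. The dangerous term is the change of the resistive flux caused by the motion of the layer. Estimated directly, it allows only $s<3/2$. A null form identity reduces it to the curl of the displacement, which is better behaved, and this gives all $s<2$.

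In the variables of the layer the Mach number is $\eps$, and the same term has size $\eps^{-1/2}$. We interpolate with a second estimate, which gains a factor $\eps$ and loses derivatives. The result is uniform for $s<5/4$, which is enough for Theorem \ref{B}. A Newton iteration with loss of radius \cite{Mo} then turns approximate solutions into exact ones.

\subsubsection{The growing solution}
We find a Rayleigh--Taylor mode variationally, as in \cite{HG}, and follow Grenier's scheme \cite{Gr} of high-order approximation. The layer keeps diffusing, and we must follow the mode for almost $\eps^{-1}$ growth times. We do so by the implicit function theorem, after truncating the slow time frequencies.

\section{Preliminary Lemmas}
\subsection{Two scalings}
Dividing $x,y,\eta,P$ by $\delta$ and $t$ by $\eps$ turns \eqref{F} into the same system with $M=\nu=\eps$. We treat both versions together, on a time interval $[t_-,t_+]$.
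\begin{description}
\item[Case I.] $M=1$, $\nu=\delta^2$, $d=\delta$, $n_*=3$, $1<s<2$ and $\Omega=\T\times(0,1)$. The time interval is fixed, and $R(t)=R_0e^{-k(t-t_-)}$ with fixed $R_0,k>0$.
\item[Case II.] $M=\nu=\eps$, $d=1$, $n_*=2$, $1<s<5/4$ and $\Omega=(\R/2\pi\ell^{-1}\mathbb Z)\times(0,\delta^{-1})$ with $\ell\in[\frac12,2]$. The time interval is arbitrary, and $R(t)=1+\mu(t_+-t)$ with fixed $\mu\in(0,\frac14]$.
\end{description}
In both cases $\nu=Md^2$, and $k=-R'/R$ satisfies $|k'|\le k^2$. Also $R$ and $|R'|$ are bounded below. We allow $R$ to be multiplied by a constant in $[\frac12,1]$. In Case II, no constant depends on $t_+-t_-$.

Let $H^i_d$ have the norm $\sum_{l\le i}\|(d\p_y)^lf\|_{L^2(\Omega)}$. For $i\ge1$ put
\[
\|a\|_{\MM^i}=\sup_x\ \sup_{|I|=d}\ \sum_{l\le i}d^{-1/2}\|(d\p_y)^la(x,\cdot)\|_{L^2(I)} .
\]
The space $\MM^i$ is an algebra. It multiplies $H^l_d$ for $l\le i$, and it controls $(d\p_y)^la$ in $L^\infty$ for $l<i$. Moreover
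\begin{equation}\label{emb}
\|a\|_{\MM^i}\lesssim d^{-1/2}\|(a,a_x)\|_{H^i_d}.
\end{equation}

\subsection{Gevrey norms}
A function \emph{vanishes in the past} if all its tangential derivatives vanish at $t_-$. Write $\p_t^{-1}=\int_{t_-}^t$. For a large parameter $\gamma$, put $W_j=(R^j/j!)^s$, $\jj=\gamma+kj$, and
\begin{align*}
\|f\|_{m,\BB}^2&=\int_{t_-}^{t_+}\sum_jw_{j,m}\|\TP^jf\|_\BB^2\,dt,\qquad w_{j,m}=e^{2\gamma(t_+-t)}W_j^2\jj^{2m},\\
[a]_\BB(t)&=\sum_j(1+j)^{m_*}W_j\|\TP^ja(t)\|_\BB .
\end{align*}
The default spaces are $L^2$ for $\|\cdot\|_m$ and $L^\infty$ for $[\cdot]$. Without the argument $t$, $[a]$ is the supremum over $t$. Indices $m$ will stay in a bounded range, and coefficients will be differentiated a bounded number of times. The fixed integer $m_*$ is large enough to cover both.

\begin{lem}\label{calc}
Let $\gamma$ be large, and let $f,h_0,h_1,h_2$ vanish in the past.
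\begin{enumerate}
\item For $c\geq0$,
\[
\|af\|_m\lesssim[a]\|f\|_m,\quad \|\TP f\|_m\lesssim\|f\|_{m+s},\quad \|\p_t^{-1}f\|_{m+1}\lesssim\|f\|_m,\quad \|f\|_{m-c}\le\gamma^{-c}\|f\|_m .
\]
\item At each time, with constants independent of $R$ and $k$,
\begin{align*}
\sum_{j\le j_0}w_{j,m}\big\|[\TP^j,a]\TP f\big\|_{L^2}^2&\lesssim[\TP a]^2\sum_{j\le j_0}w_{j,m}\,j^2\|\TP^jf\|_{L^2}^2,\\
\sum_{j\le j_0}w_{j,m}\big\|[\TP^j,a]f\big\|_{L^2}^2&\lesssim(R^s[\TP a])^2\sum_{j\le j_0}w_{j,m}\|\TP^jf\|_{L^2}^2 .
\end{align*}
\item If $[a_1],[a_2]\lesssim1$ and $f_{tt}+(a_1f)_t+a_2f=\p_t^2h_0+\p_th_1+h_2$, then
\[
\|f\|_m\lesssim\|h_0\|_m+\|h_1\|_{m-1}+\|h_2\|_{m-2}.
\]
\item The norm $[\cdot](t)$ is submultiplicative. If $\Psi$ is analytic near a compact set containing the values of $a$, and $R^s[\TP a]$ is small, then $[\Psi(a)]\lesssim1$ and $[\TP\Psi(a)]\lesssim[\TP a]$.
\end{enumerate}
Parts (1) and (3) also hold in $H^i_d$, with coefficients measured in $\MM^i$.
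\end{lem}
\begin{proof}
We have $\jj\le(1+l)\langle j-l\rangle$ and
\[
\binom jlW_j\le W_lW_{j-l},\qquad \binom jlW_j\le(j-l+1)W_{l-1}W_{j-l+1}\quad(l\ge1).
\]
The Leibniz rule and Young's convolution inequality give the product bounds and (2). Next, $W_j/W_{j+1}=((j+1)/R)^s\le(\langle j+1\rangle/|R'|)^s$ gives the bound for $\TP f$. For large $\gamma$,
\begin{equation}\label{weight}
-\p_tw_{j,m}\ge\jj w_{j,m}.
\end{equation}
Integrating $\p_t(w_{j,m+1/2}\|\TP^j\p_t^{-1}f\|^2_{L^2})$ gives the bound for $\p_t^{-1}f$. For (3), apply $\p_t^{-2}$ and use a Neumann series. For (4), expand $\Psi$ about the value of $a$ at each point, and note that the terms of $[a]$ with $j\ge1$ sum to $O(R^s[\TP a])$.
\end{proof}

Shrinking the radius by a factor $1-c$ absorbs any fixed power of $1+j$, at the cost of a power of $c^{-1}$. Thus, for fixed $\gamma$ and with such a loss, $\|f\|_{0,\BB}$ controls both $\|f\|_{m,\BB}$ and $e^{\gamma(t_+-t)}[f]_\BB(t)$.

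\begin{lem}\label{cut}
Let $t_*$ be large and $\mu$ small. There is a smooth $\chi(t)$, passing from $0$ to $1$ within an interval of length $t_*/4$, such that $[\chi]\le Ce^{CR}$ whenever $R\le3\mu t_*$. The constant depends only on $s$ and $m_*$.
\end{lem}
\begin{proof}
Put $a_i=c\min(1,(t_*/i)^s)$ for $i\ge1$, with $c$ so small that $\sum a_i\le t_*/4$. By \cite[Theorem 1.3.5]{Ho}, there is such a function with $|\chi^{(j)}|\le2^j/(a_1\cdots a_j)$. Then
\[
W_j|\chi^{(j)}|\le\prod_{i\le j}\frac2c\max\Big(\frac Ri,\frac R{t_*}\Big)^s .
\]
For small $\mu$, the factors with $i\ge CR$ are at most $1/4$. The product of the others is at most $e^{CR}$.
\end{proof}

\section{Uniform estimates of the linearized system}
Let $U=(\eta,P,b)$ satisfy $P=0$ and $b=H$ on $\Gamma$. It need not be a solution. Put $\cc=(\nabla\eta,M^2P,b)$, and fix a compact set $\mathcal K$ of values of $\cc$ on which $J>0$ and $V$ is defined. We assume
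\begin{gather}
\cc\in\mathcal K,\qquad[\TP\cc](t)\le c_0\min\big(k(t),R(t)^{-s}\big),\tag{H1}\\
\big[(\cc,\eta_{tt},\nabla P,d\nabla b)\big]_{\MM^{n_*-1}}+d^{-1}[F_1(U)]\le K.\tag{H2}
\end{gather}
For $\uu=(\xi,\pi,\beta)$ with $\pi=\beta=0$ on $\Gamma$, and for $f=(f_1,f_2,f_3,f_4)$, define
\begin{align*}
\|\uu\|_X&=\|(\xi,\beta)\|_{H^{n_*}_d}+\|d\nabla\pi\|_{H^{n_*-1}_d}+\|(M\pi,\beta/M)\|_{L^2},\\
\|f\|_Z&=\|f_1\|_{H^{n_*}_d}+\|(f_2,f_3)\|_{H^{n_*-1}_d}+\|f_3\|_*+M^{-1}\|f_4\|_{H^{n_*-2}_d}.
\end{align*}
Here $\|\cdot\|_*$ is dual to the norm $\|(\nabla\phi,M\phi)\|_{L^2}$ on $H^1_0(\Omega)$.

\begin{prop}\label{lin}
There are $c_0=c_0(\mathcal K,s)>0$ and an absolute constant $m_0$ with the following property. Assume (H1)--(H2), and let $\gamma$ be large, independently of $\lambda$. For each $f$ vanishing in the past, $F'(U)\uu=f$ has a unique solution vanishing in the past, and
\[
\|\uu\|_{0,X}\lesssim\|f\|_{m_0,Z}.
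\]
\end{prop}

Uniqueness is meant among solutions for which all the norms $\|\uu\|_{m,X}$ are finite. Denote the variations of $V$, $bV$ and $G$ by $\dot V$, $\sigma$ and $\dot G$, so that
\[
\dot V=-\kappa(M^2\pi-b\beta),\qquad \sigma=V\beta+b\dot V .
\]
Put $z=(\xi\wedge\eta_y,\eta_x\wedge\xi)$. Then $\xi=(z_1\eta_x+z_2\eta_y)/J$, and the linearized system is
\begin{equation}\label{L}
\begin{cases}
(\nabla\eta)^T\xi_{tt}+(\nabla\xi)^T\eta_{tt}+V\nabla\pi+\dot V\nabla P=(f_1,f_2),\\
\dive z-\dot V=f_3,\\
\sigma_t-\nu\dive(G\nabla\beta+\dot G\nabla b)=f_4 .
\end{cases}
\end{equation}
In this section, $O(\cdots)$ is a linear combination of its arguments with coefficients that are bounded by (H1)--(H2). The letter $\dd$ denotes $C\|f\|_{m_0,Z}$.

\subsection{The coupled wave and heat system}
Put $q=(M\pi,\beta/M)$. Then $(-\dot V,\sigma)=M\mathbb Mq$, where
\[
\mathbb M=\begin{pmatrix}\kappa&-\kappa b\\-\kappa b&V+\kappa b^2\end{pmatrix}>0 .
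\]
With $\mathcal A=(\nabla\eta)^T\nabla\eta/(JV)>0$, consider
\begin{equation}\label{P}
\begin{cases}
\mathcal Aw_t+\nabla\pi=\mathbf f,\\
(\mathbb Mq)_t+\big(M^{-1}\dive w,\ -d^2\dive(G\nabla\beta+\RR)\big)=\mathbf h,
\end{cases}
\qquad\pi=\beta=0\text{ on }\Gamma.
\end{equation}
Set $\vartheta=1/2$ in Case I and $\vartheta=(2-s)/3$ in Case II.

\begin{lem}\label{princ}
For sources vanishing in the past, \eqref{P} has a unique solution vanishing in the past, and
\begin{align}
\|(w,q)\|_{m+1/2}+dM^{-1/2}\|\nabla\beta\|_m&\lesssim\|(\mathbf f,\mathbf h)\|_{m-1/2}+dM^{-1/2}\|\RR\|_m,\label{P1}\\
\|w\|_{m+\vartheta}+\|Mq\|_{m+1/2}+\|d\nabla\beta\|_m&\lesssim\|(\mathbf f,\mathbf h)\|_{m-1/2}+\|d\RR\|_m.\label{P2}
\end{align}
\end{lem}
\begin{proof}
Apply $\TP^j$ and test with $\TP^j(w,q)$. The terms $\nabla\pi$ and $M^{-1}\dive w$ cancel. The diffusion gives $d^2M^{-1}\int G\nabla\TP^j\beta\cdot\nabla\TP^j\beta$. Multiply by $w_{j,m}$, sum over $j\le j_0$ and integrate in time. By \eqref{weight}, we obtain the square of the left side of \eqref{P1}.

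By Lemma \ref{calc}(2) and (H1), the commutators with $\mathcal A$ and $\mathbb M$ contribute $Cc_0\|(w,q)\|^2_{m+1/2}$. The commutator with $G$ contributes $Cc_0d^2M^{-1}\|\nabla\beta\|_m^2$. These are absorbed for small $c_0$. The terms containing $\mathcal A_t$ and $\mathbb M_t$ are absorbed for large $\gamma$. Letting $j_0\to\infty$ gives \eqref{P1}.

For existence, use Galerkin approximations that are Fourier series in $x$, with sine series in $y$ for $\pi,\beta,w_1$ and cosine series for $w_2$. The projections commute with $\TP$, so the same estimates hold. The first equation bounds $\nabla\pi$, so the limit has $\pi\in H^1_0$. Uniqueness follows from the energy identity with $j=0$.

By \eqref{P1} and linearity, it remains to prove the bound for $w$ in \eqref{P2} in Case II, with $\mathbf f=\mathbf h=0$. Put $\Psi=\p_t^{-1}(G\nabla\beta+\RR)$. Then \eqref{P1} gives $\|\Psi\|_{m+1}+\|\Psi_t\|_m\lesssim\|\RR\|_m$. With $\varpi=\kappa b/(V+\kappa b^2)$ and $\kappa_*=\kappa V/(V+\kappa b^2)$, we have
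\[
(\mathbb Mq)_2=\dive\Psi,\qquad(\mathbb Mq)_1=\kappa_*q_1-\varpi(\mathbb Mq)_2 .
\]
Hence $\tilde w=w-M(\varpi\Psi)_t$ solves the acoustic system
\[
\mathcal A\tilde w_t+\nabla\pi=-M\mathcal A(\varpi\Psi)_{tt},\qquad(\kappa_*q_1)_t+M^{-1}\dive\tilde w=-(\nabla\varpi\cdot\Psi)_t .
\]
The proof of \eqref{P1} applies to this system. Treating its two sources separately, we get $w=w'+w''$ with
\[
\|w'\|_{m+1}\lesssim\|\RR\|_m,\qquad\|w''\|_{m+1-s}\lesssim M\|\RR\|_m .
\]
Also $\|w''\|_{m+1/2}\le\|w\|_{m+1/2}+\|w'\|_{m+1/2}\lesssim M^{-1/2}\|\RR\|_m$. H\"older's inequality gives
\[
\|w''\|_{m+\vartheta}\le\|w''\|_{m+1/2}^{2/3}\|w''\|_{m+1-s}^{1/3}\lesssim\|\RR\|_m .\qedhere
\]
\end{proof}

\subsection{Estimates with prescribed sources}
Write $\eta_{tt}=\mathbf a+\mathbf r$, where $\mathbf r=F_1(U)\eta_x/g$. Then $\mathbf a\cdot\eta_x=-VP_x$ and $[\mathbf r]\lesssim d$. We first solve
\begin{equation}\label{aux}
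\begin{cases}
(\nabla\eta)^T\xi_{tt}+(\nabla\xi)^T\mathbf a+V\nabla\pi+\dot V\nabla P=(f_1,f_2)+\ff,\\
\dive z-\dot V=f_3,\\
\sigma_t-\nu\dive(G\nabla\beta+\RR)=f_4+M\hh
\end{cases}
\end{equation}
for given $(\ff,\hh,\RR)$. Put
\[
\mathcal N=\|(\ff,d\curl\ff,\hh)\|_{m-1/2}+\|d\RR\|_m+\dd,\qquad\vartheta'=1+\vartheta-s .
\]
The restrictions on $s$ say exactly that $\vartheta'>-1/2$ in Case I and $\vartheta'>0$ in Case II.

We use the tangential part of Alinhac's good unknown \cite{Al},
\[
\pi'=\pi-P_x\,\eta_x\cdot\xi/g .
\]
It still vanishes on $\Gamma$, because $P_x$ does. The second equation of \eqref{aux} gives $\eta_x\wedge\xi_y=O(\xi_x,\dot V,f_3)$. Therefore
\[
\xi_y\cdot\mathbf a+V\pi_y=V\pi'_y+O(\xi,\xi_x,\dot V,f_3),
\]
and the first equation becomes
\[
\mathcal Az_{tt}+\nabla\pi'=O(z,\TP z,\dot V,\ff,f_1,f_2,f_3).
\]
By the Riesz representation theorem, $f_3=\dive\phi+M\phi_0$ with $\|(\phi,\phi_0)\|_{L^2}\lesssim\|f_3\|_*$, and this decomposition commutes with $\TP$. From now on, put
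\[
w=(z-\phi)_t,\qquad q=(M\pi',\beta/M).
\]
Then $(-\dot V,\sigma)=M\mathbb Mq+M^2O(z)$. Differentiating the second equation in time, we see that \eqref{aux} is equivalent to \eqref{P} for $(w,\pi',\beta)$ with
\begin{equation}\label{src}
\mathbf f=O(z,\TP z,Mq,\ff)+\text{data},\qquad\mathbf h=O(z,z_t,\hh)+\text{data}.
\end{equation}
The data are bounded by $\dd$. We have $\|\TP z\|_{m+\vartheta'}\lesssim\|w\|_{m+\vartheta}+\dd$ and $\vartheta'>-1/2$. So \eqref{P2} and a Neumann series solve \eqref{aux} uniquely for large $\gamma$, with
\begin{equation}\label{E1}
\|\xi\|_{m+1+\vartheta}+\|\xi_x\|_{m+\vartheta'}+\|(M^2\pi,\beta)\|_{m+1/2}+\|d\nabla\beta\|_m\lesssim\mathcal N .
\end{equation}

\subsection{Curl control}
Put $\omega=\eta_x\cdot\xi_y-\eta_y\cdot\xi_x$, so that
\begin{equation}\label{xiy}
\xi_y=O(\omega,\xi_x,\dot V,f_3).
\end{equation}
The curl of the first equation of \eqref{aux} is
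\[
\eta_x\cdot\xi_{ytt}-\eta_y\cdot\xi_{xtt}+\{\xi,\mathbf a\}+\{\pi,V\}+\{P,\dot V\}=\curl\big((f_1,f_2)+\ff\big).
\]
In it, substitute $\nabla\pi$ from \eqref{aux} and $\xi_y$ from \eqref{xiy}. The coefficients $V_y,\kappa_y,b_y,\mathbf a_y$ have size at most $1/d$, and none of them multiplies $\xi_y$ or $\pi_y$. We obtain
\begin{equation}\label{curl}
\begin{aligned}
\omega_{tt}+\p_tO(\omega)+O(\omega)={}&\p_tO(\xi_x,\dot V,f_3)+d^{-1}\big(\p_t^2O(\xi)+\p_tO(\xi)\big)\\
&+d^{-1}\big(O(\xi,\xi_x,M^2\pi,\beta,d\nabla\beta,\ff,d\curl\ff)+\text{data}\big).
\end{aligned}
\end{equation}
At first this holds with values in $H^{-1}_y$, on which the coefficients on the left act boundedly. It is an ordinary differential equation in $t$, so uniqueness shows that $\omega$ has values in $L^2$.

Split $\omega=\omega_1+d^{-1}\omega_2$, where $\omega_1$ is produced by the first term on the right. Lemma \ref{calc}(3), \eqref{E1} and \eqref{xiy} give
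\begin{equation}\label{E2}
\|\omega_1\|_{m+1+\vartheta'}+\|\omega_2\|_{m+1+\vartheta}+\|d\xi_y\|_{m+\vartheta'}\lesssim\mathcal N .
\end{equation}

\subsection{Closing the tangential estimates}
To recover \eqref{L} we need
\begin{equation}\label{fix}
\ff=-(\nabla\xi)^T\mathbf r,\qquad\hh+d^2\dive\RR=d^2\dive(\dot G\nabla b).
\end{equation}
For this $\ff$ we have $\curl\ff=-\{\xi,\mathbf r\}$. Hence $\ff$ and $d\curl\ff$ are $O(\xi_x,d\xi_y)$, and are bounded by $\mathcal N$ at the index $m+\vartheta'>m-1/2$.

In Case II, take $\hh=0$ and $\RR=\dot G\nabla b=O(\nabla\xi,\dot V)$. This is bounded by $\mathcal N$ at the index $m+\vartheta'>m$.

In Case I we use the structure of $G$. For a test function $\varphi$,
\[
G\nabla b\cdot\nabla\varphi=\rho\{\eta,b\}\cdot\{\eta,\varphi\},\qquad
\{\xi,b\}\cdot\{\eta,\varphi\}=\{\eta,b\}\cdot\{\xi,\varphi\}+\omega\{\varphi,b\}.
\]
Vary the first identity, use the second, and integrate by parts. This gives
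\begin{equation}\label{null}
\dive(\dot G\nabla b)=-2\big\{\rho\{\eta,b\},\xi\big\}+\{\rho\omega,b\}-\dive(\rho\dot VG\nabla b).
\end{equation}
So the second condition in \eqref{fix} holds with
\begin{align*}
\hh&=-2d^2\big\{\rho\{\eta,b\},\xi\big\}+\p_x(\rho\,db_y\,\omega_2)=O(\xi_x,d\xi_y)+\p_xO(\omega_2),\\
d\RR&=-\rho\dot VG\,d\nabla b+\rho\omega_1(db_y,-db_x)-(0,\rho b_x\omega_2)=O(\dot V,\omega_1,\omega_2).
\end{align*}
By \eqref{E1} and \eqref{E2}, $\hh$ is bounded by $\mathcal N$ at the index $m+\frac32-s>m-\frac12$, and $d\RR$ at the index $m+\frac12$.

In both cases, the affine map from the old $(\ff,\hh,\RR)$ to the new one gains a positive amount of index. It is therefore a contraction for large $\gamma$. Its fixed point gives the unique solution of \eqref{L}. For every $m$ in our range,
\begin{equation}\label{E3}
\|(\xi,d\nabla\xi,M^2\pi,d\nabla\pi,\beta,d\nabla\beta)\|_m\lesssim\dd ,
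\end{equation}
where $\nabla\pi$ is read off from the first equation.

\subsection{Control of normal derivatives}
We now use \eqref{curl} with $\mathbf a=\eta_{tt}$ and $\ff=0$. Its coefficients are bounded in $\MM^{n_*-1}$. Suppose, for some $1\le i<n_*$, that $\xi,\beta,M^2\pi$ are bounded by $\dd$ in $H^i_d$, and $d\nabla\pi$ in $H^{i-1}_d$. For $i=1$ this is \eqref{E3}. Tangential derivatives of these functions obey the same bounds, at a lower index.

Let $\Phi=(G\nabla\beta+\dot G\nabla b)_2$. Its definition and the third equation of \eqref{L} give
\begin{align*}
d\beta_y&=O(d\Phi,d\omega,\beta_x,\xi_x,\dot V),\\
d\p_y(d\Phi)&=M^{-1}(\sigma_t-f_4)+\p_xO(d\nabla\beta,d\nabla\xi,\dot V).
\end{align*}
Insert the first relation in \eqref{curl}, multiply by $d$, and use Lemma \ref{calc}(3) in $H^i_d$. We get
\begin{equation}\label{E4}
\|d\omega\|_{m+2,H^i_d}\lesssim\dd+\|d\Phi\|_{m,H^i_d},\qquad\|d\Phi\|_{m,H^i_d}\lesssim\dd+\|\sigma/M\|_{m+s,H^{i-1}_d}.
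\end{equation}

In Case I, the last term is bounded by $\dd$. In Case II we have $i=1$ and $\sigma/M=O(q,M\xi)$, and this term is at least finite. So $\dot G\nabla b$ has values in $H^1_d$. We apply \eqref{P1} again, now placing $\dive(\dot G\nabla b)$ in $\mathbf h$. By \eqref{src} and \eqref{E3},
\[
\|q\|_{m+s}\lesssim\dd+\|\dive(\dot G\nabla b)\|_{m+s-1}\lesssim\dd+\|\omega\|_{m+s-1,H^1_d}.
\]
Since $s-1<2$, the last term is absorbed in \eqref{E4}. Thus $q$ is bounded by $\dd$ as well.

In both cases, $d\omega$ and $d\Phi$ are now bounded in $H^i_d$. Hence so are $d\xi_y$, $d\beta_y$ and $d\nabla\pi$. This completes the induction and proves Proposition \ref{lin}. \qed

\section{Existence of solutions to the nonlinear system}
\subsection{Newton iteration}
Put $Q(\uu)=F(U+\uu)-F(U)-F'(U)\uu$.

\begin{lem}\label{quad}
Assume (H1)--(H2). If $d^{-3/2}[\uu]_X$ is small, then $Q(\uu)$ is the sum of its Taylor series. At each time, the multilinear term of degree $i\ge2$ is bounded in $[\cdot]_Z$ by $C^id^{-3(i-1)/2}$ times the product of the norms $[\cdot]_X$ of its arguments. The quantities in (H2) change by $O(d^{-3/2}[\uu]_X)$. In these bounds, $m_*$ is lowered by a fixed amount.
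\end{lem}
\begin{proof}
Put one factor of each product in $H^l_d$, and the others in $\MM^l$ by \eqref{emb}. Each of the latter costs $d^{-1/2}$.

In Case I, $F_1$ contains no normal derivative, and each term of $F_2$ and $F_3$ contains at most one. This costs at most one more factor $d^{-1}$. The quantities $d^2(G\nabla b)_1$ and $d(G\nabla b)_2$ are analytic functions of $\eta_x,d\eta_y,P,b,b_x,db_y$, so $F_4$ costs nothing more.

In Case II, $\pi$ enters only through $\nabla\pi$ and $M^2\pi$, and
\[
\|(M^2\pi,\beta)\|_{L^2}\le M\|\uu\|_X .
\]
Hence the nonlinear parts of $V$ and $bV$ carry a factor $M$ in $L^2$. This is what the norms $\|f_3\|_*\le M^{-1}\|f_3\|_{L^2}$ and $M^{-1}\|f_4\|_{L^2}$ require. The diffusion term has the factor $\nu=M$. The remaining term in $F_3$ is a divergence:
\[
\xi_x\wedge\xi_y=\tfrac12\dive(\xi\wedge\xi_y,\ \xi_x\wedge\xi).
\]
The statement about (H2) follows from \eqref{emb}.
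\end{proof}

\begin{prop}\label{newton}
Let $U^a$ satisfy (H1)--(H2) with $c_0/2$ and $K/2$, with $\cc$ at a fixed distance from $\p\mathcal K$. Fix $\gamma$ as in Proposition \ref{lin}. There is $c_1>0$, independent of $\lambda$, with the following property. If $f$ vanishes in the past and $\|f\|_{0,Z}\le c_1d^{3/2}$, then there is $\uu$ vanishing in the past such that
\[
F(U^a+\uu)=F(U^a)+f,\qquad[\uu]_X(t)\lesssim e^{-\gamma(t_+-t)}\|f\|_{0,Z},
\]
where the norm on the left has radius $R/2$.
\end{prop}
\begin{proof}
Put $U_0=U^a$ and $f^0=f$. Solve $F'(U_i)\uu_i=f^i$, and set
\[
U_{i+1}=U_i+\uu_i,\qquad f^{i+1}=F(U^a)+f-F(U_{i+1})=-Q(\uu_i).
\]
Let $e_i$ be the norm $\|f^i\|_{0,Z}$ with radius $R_i=\frac12(1+2^{-i})R$. Each step loses a fixed power of $1+j$, which the passage from $R_i$ to $R_{i+1}$ absorbs at the cost $C^{i+1}$. As long as $U_i$ satisfies (H1)--(H2), Proposition \ref{lin} and Lemma \ref{quad} give
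\[
e^{\gamma(t_+-t)}[\uu_i]_X(t)\le C^{i+1}e_i,\qquad e_{i+1}\le C^{i+1}d^{-3/2}e_i^2 .
\]
For small $c_1$, the $e_i$ decay doubly exponentially and $\sum C^{i+1}e_i\lesssim e_0$. Since $\min(k,R^{-s})\gtrsim e^{-(t_+-t)}$, the corrections preserve (H1)--(H2). So the iteration continues and converges.
\end{proof}

\subsection{Smoothness and uniqueness}
\begin{lem}\label{smooth}
Let $U=U^a+\uu$ be as in Proposition \ref{newton}. If all $y$-derivatives of $U^a$ and $f$ have finite Gevrey norms, so do those of $U$.

Suppose that these norms are bounded by powers of $1/\lambda$. Then so are those of $U$ in Case I. The same holds in Case II on any interval $[t_-,t_1]$ of length at most $1/\eps$ on which $U$ is within $O(\lambda)$ of a planar state in $[\cdot]_X$. The radius is reduced only by an arbitrarily small factor.
\end{lem}
\begin{proof}
Put $F^\flat=F(U)=F(U^a)+f$ and $\Phi=(G\nabla b)_2$. Then
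\[
\eta_y=\frac{g_{12}\eta_x+(V+F^\flat_3)\eta_x^\perp}g,\qquad P_y=\rho(F_2^\flat-\eta_y\cdot\eta_{tt}),\qquad b_y=\frac{V\Phi+g_{12}b_x}g .
\]
Substitute these in the identity $\eta_x\cdot\eta_{ytt}-\eta_y\cdot\eta_{xtt}+\{P,V\}=\curl(F_1^\flat,F_2^\flat)$. We obtain a linear equation
\[
\p_t^2g_{12}+a_1\p_tg_{12}+a_2g_{12}=a_3 .
\]
The coefficients $a_1,a_2$ depend only on $U$ and its tangential derivatives, and they vanish for planar states. The source $a_3$ depends also on $\Phi$ and $F^\flat$.

Suppose $U$ has values in $H^i_y$, with $i\ge2$. The fourth equation puts $\Phi$ in $H^i_y$, and hence $a_3$ too. At $t_-$, $g_{12}$ agrees to infinite order with that of $U^a$. Differentiate in $y$ successively and use Gronwall's inequality in the Gevrey norm with a constant radius. It follows that $g_{12}$ has values in $H^i_y$, so $U$ has values in $H^{i+1}_y$.

Each step costs a power of $1/\lambda$, finitely many tangential derivatives, and the factor $\exp(C\int([a_1]+(t_1-t_-)[a_2])\,dt)$. This factor is bounded in the stated cases.
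\end{proof}

\begin{lem}\label{uniq}
For $\lambda>0$ and $1<s<2$, a resistive solution in $\GG^s$ is determined by its initial data.
\end{lem}
\begin{proof}
Fix $\lambda$. One solution $U$ satisfies (H1)--(H2) in Case I, for suitable $R_0,k,K$. The difference $\uu$ of two solutions vanishes in the past and solves $F'(U)\uu=-Q(\uu)$. So its norms $e_i$ at the radii $R_i$ satisfy $e_{i+1}\le C^{i+1}e_i^2$. On a short time interval $e_0$ is small, and hence $\uu=0$ there. A continuation argument finishes the proof.
\end{proof}

\section{The vanishing resistivity limit}
We prove Theorem \ref{A}, taking $t_0=1$ to simplify the notation. We describe the layer at $y=0$; the one at $y=1$ is the same. All time cutoffs in this section are chosen in every Gevrey class.

\subsection{The leading profile}
On $y=0$ we have $P^0=0$, so $S(b^0)$ is constant in time. Hence $b_\Gamma(x):=b^0(t,x,0)$ does not depend on $t$.

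\begin{lem}\label{profile}
For each $b_\Gamma$ in the domain of $v$, the problem
\[
\Big(\frac{\varphi'}{v(\varphi)}\Big)'=-\frac r2S'(\varphi)\varphi',\qquad\varphi(0)=H,\quad\varphi(\infty)=b_\Gamma
\]
has a solution on $r\ge0$ that depends analytically on $b_\Gamma$. It converges at a Gaussian rate with all derivatives, and $\varphi'$ has the sign of $b_\Gamma-H$.
\end{lem}
\begin{proof}
With $\psi=\varphi'/v$, the equation reads $\psi'=-\frac r2vS'\psi$. We shoot from $\psi(0)=c$. Consider the set of $c$ for which $\varphi$ stays in a compact subset of the domain of $v$. For such $c$, $\psi$ keeps its sign and has Gaussian decay. The decay persists for nearby complex $c$. So this set is open, and $\varphi(\infty)$ is analytic on it.

The function $u=\p_c\varphi/v(\varphi)$ satisfies $u(0)=0$, $u'(0)=1$ and $u''=-\frac r2(vS'u)'$. Integrating,
\[
u'+\frac r2vS'u=1+\frac12\int_0^rvS'u .
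\]
Thus $u>0$ for $r>0$. If $u(\infty)=0$, the left side would tend to zero, which is impossible. So $c\mapsto\varphi(\infty)$ has positive derivative.

While $\varphi(\infty)$ stays in a compact subset of the domain, so does the monotone function $\varphi$, and $|c|\lesssim|\varphi(\infty)-H|$. The image of the component containing $c=0$ is therefore open and closed in the domain of $v$, which is an interval.
\end{proof}

Put $Y=y/d$, $g^0=|\eta^0_x(t,x,0)|^2$ and $\Theta=1+\int_{-1}^tg^0\,dt$. Then $\bb=\varphi(Y/\sqrt\Theta;b_\Gamma)$ solves
\begin{equation}\label{layer}
S(\bb)_t=g^0\big(\bb_Y/v(\bb)\big)_Y,\qquad\bb|_{Y=0}=H .
\end{equation}
Call a function of $(t,x,Y)$ a \emph{profile} if it and all its $Y$-derivatives decay exponentially in $Y$, in a Gevrey norm of index $s$ in $(t,x)$. By analytic dependence on $b_\Gamma$ and $\Theta$, the function $\bb-b_\Gamma$ is a profile.

\subsection{Correction terms}
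We look for profiles such that
\[
\eta^a=\eta^0+d\,\eta^{(1)}+d^2\eta^{(2)},\qquad P^a=P^0+d^2P^{(2)},\qquad b^a=b^0+(\bb-b_\Gamma)+d\,b^{(1)}
\]
has residual $O(d^2)$. Write
\[
\eta^{(1)}=\tau_1\eta^0_x+\zeta_1\mathbf n,\qquad\eta^{(2)}=\zeta_2\mathbf n,\qquad\mathbf n=(\eta^0_x)^\perp/g^0 ,
\]
where $U^0$ and its derivatives are now evaluated at $y=0$. There $P^0_x=0$ and $\eta^0_{tt}=-P^0_y(\eta^0_x)^\perp$. Expand $F(U^a)$ in $d$ at fixed $Y$, and subtract the ideal equations.

\medskip\noindent\textbf{Order $1$.} The term from $F_1$ vanishes, and the term from $F_4$ is \eqref{layer}. The terms from $F_2$ and $F_3$ both vanish if
\[
\p_Y\zeta_1=v(\bb)-v(b_\Gamma).
\]

\noindent\textbf{Order $d$.} We obtain, in turn from $F_1,F_4,F_3,F_2$,
\begin{gather*}
\eta^0_x\cdot\eta^{(1)}_{tt}+\eta^0_{tt}\cdot\eta^{(1)}_x=-\big(v(\bb)-v(b_\Gamma)\big)YP^0_{xy},\\
\big(S'(\bb)b^{(1)}\big)_t-g^0\big(b^{(1)}/v(\bb)\big)_{YY}=r_4,\qquad b^{(1)}|_{Y=0}=0,\\
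\p_Y\zeta_2=r_3,\qquad v(\bb)\p_YP^{(2)}=r_2 .
\end{gather*}
Each $r_i$ is a profile determined by $U^0$ and the unknowns found before it.

The first equation is an ordinary differential equation in $t$ for $\tau_1$, because $\eta^0_x\cdot\eta^0_{tt}=0$. The second is a linear heat equation. We multiply the sources of these two by a cutoff that vanishes near $t=-1$ and equals $1$ for $t\ge-3/4$, and solve with zero data. Their solutions are profiles. For $\tau_1$ this follows from Lemma \ref{calc}(3). For $b^{(1)}$ it follows from the energy estimate in Lemma \ref{princ}, applied to $b^{(1)}/v(\bb)$ with the weight $e^Y$; the equation then bounds the $Y$-derivatives. We find $\zeta_1,\zeta_2,P^{(2)}$ by integrating from $Y=\infty$.

Finally, multiply all profiles by a fixed cutoff $\chi_1(y)$ that equals $1$ near $y=0$, and subtract $d^2\chi_1(y)P^{(2)}(t,x,0)$ from $P^a$. Do the same at $y=1$. Then $U^a$ satisfies the boundary conditions. Away from the layers, the residual consists of this subtraction and of $d^2\dive(G\nabla b^0)$. Taylor's formula therefore gives, for $t\ge-3/4$ and each $i$,
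\begin{equation}\label{res}
[(d\p_y)^iF(U^a)]\lesssim d^2
\end{equation}
with a radius independent of $\lambda$.

\subsection{Proof of Theorem \ref{A}}
The quantities in (H2) are bounded for $U^a$, and $\cc$ stays in a fixed compact set on which $J>0$. Choose $R_0$ small and then $k$ large, so that (H1) holds with $c_0/2$ on $[-3/4,T]$.

Let $\chi$ vanish near $t=-3/4$ and equal $1$ for $t\ge-1/2$. By \eqref{res}, $f=-\chi F(U^a)$ has norm $O(d^2)=o(d^{3/2})$. Proposition \ref{newton} and Lemma \ref{smooth} give a solution $U^\lambda\in\GG^s$ on $[-1/2,T]$ with
\begin{equation}\label{conv}
[U^\lambda-U^a]_X\lesssim d^2 .
\end{equation}
By \eqref{emb}, the difference is $O(d^{3/2})$ in $\MM^3$, and its gradient is $O(d^{1/2})$ in $\MM^2$. This proves (1), with $b^{\rm bl}=\chi_1(\bb-b_\Gamma)$ plus the corresponding term at $y=1$.

For (2), apply Proposition \ref{newton} on $[0,T]$ to $U^\lambda+E$, with $f=-F(U^\lambda+E)$. This source vanishes in the past, and $\|f\|_{0,Z}\lesssim|E|_{s,R;H^3}\le d^2$ if $R_0$ is small. The hypotheses hold by \eqref{emb}. The estimate follows from \eqref{emb}, smoothness from Lemma \ref{smooth}, and uniqueness from Lemma \ref{uniq}.

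The Newton iterates are uniquely determined, so they do not depend on $s$. For the same reason, they inherit invariance under translation and reflection in $x$. This proves the last two assertions. \qed

\section{Nonlinear instability of the layer}
We prove Theorem \ref{B}. Given $\bar s>2$, choose $s\in(1,5/4)$ and $\alpha,\iota>0$ with
\begin{equation}\label{expo}
\frac2{\bar s}<\alpha<\frac{1-2\iota}s .
\end{equation}
We work in the variables of Case II, and write $\bar U$ for the rescaled $U^\lambda$. Choose $\ell\in\delta\mathbb Z$ with $\ell\to1$, so that functions of period $2\pi/\ell$ are periodic in the original variables. Put
\[
t_*=\eps^{-\alpha},\qquad L=\eps^{\iota-1},\qquad L'=\eps^{2\iota-1},\qquad[t_-,t_+]=[-t_*,t_*].
\]
Then $t_*^s\ll L'\ll L\ll\eps^{-1}$.

\subsection{The Rayleigh--Taylor mode}
For the planar state $\bar U$ we have $\nabla\eta=\operatorname{diag}(1,V)$ and $\eta_{tt}=(0,-P_y)$. On perturbations
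\[
(\tau\sin lx,\ \zeta\cos lx,\ \pi\cos lx,\ \beta\cos lx),
\]
with amplitudes depending on $(t,y)$, the operator $F'(\bar U)$ acts as
\begin{equation}\label{mode}
\LL(\p_t,l)\begin{pmatrix}\tau\\\zeta\\\pi\\\beta\end{pmatrix}=
\begin{pmatrix}
\tau_{tt}+lP_y\zeta-lV\pi\\
V\zeta_{tt}-P_y\zeta_y+V\pi_y+P_y\dot V\\
lV\tau+\zeta_y-\dot V\\
\sigma_t-\eps\big((\rho\beta_y)_y-l^2V\beta+\Lambda\big)
\end{pmatrix},
\end{equation}
where $\Lambda=-l\rho b_y(\tau_y-lV\zeta)+\big(b_y(2l\rho\tau-\rho^2\dot V)\big)_y$.

Let $b_0(y)$ be the profile $\bb$ at time $0$. Define $\LL_0(\varsigma,l)$ on the half-line $y>0$ by the replacements
\[
\p_t\to\varsigma,\qquad P_y\to a,\qquad b\to b_0,\qquad V\to v(b_0),\qquad\dot V\to0,\qquad\sigma\to S'(b_0)\beta .
\]
It maps $X_c$ to $Z_c$, where $\pi(0)=\beta(0)=0$ in $X_c$ and
\begin{align*}
\|(\tau,\zeta,\pi,\beta)\|_{X_c}&=\|e^{cy}(\tau,\zeta,\pi,\beta)\|_{H^2}+\eps^{-1}\|e^{cy}\beta\|_{L^2},\\
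\|f\|_{Z_c}&=\|e^{cy}f_1\|_{H^2}+\|e^{cy}(f_2,f_3)\|_{H^1}+\eps^{-1}\|e^{cy}f_4\|_{L^2}.
\end{align*}
By interpolation, the terms we have dropped are small. Indeed,
\begin{equation}\label{drop}
\|e^{cy}\dot V\|_{H^1}+\eps^{-1}\|e^{cy}\eps^2\pi\|_{L^2}\lesssim\eps^{1/2}\|(\tau,\zeta,\pi,\beta)\|_{X_c}.
\end{equation}

\begin{lem}\label{spec}
Assume \eqref{unst} and fix $N$. For small $c>0$, the following hold with bounds uniform in $\eps$.
\begin{enumerate}
\item There are $\varsigma_0>0$, independent of $N$, and $\Phi_0\in X_c$ with $\LL_0(\varsigma_0,1)\Phi_0=0$ and $\zeta_0(0)=1$. The map
\[
(\Phi,\dot\varsigma)\mapsto\big(\LL_0(\varsigma_0,1)\Phi+\dot\varsigma\,\p_\varsigma\LL_0(\varsigma_0,1)\Phi_0,\ \zeta(0)\big)
\]
is an isomorphism from $X_c\times\R$ onto $Z_c\times\R$.
\item For $2\le n\le N$ and integers $1\le l\le n$, $\LL_0(n\varsigma_0,l)$ is an isomorphism.
\item For fixed $\varsigma>0$, consider $\LL(\varsigma,0)$ on $(0,\delta^{-1})$, with coefficients frozen at $t=0$ and $\tau=f_1=0$. It is an isomorphism from $X$ onto $Z$.
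\end{enumerate}
\end{lem}
\begin{proof}
Take $c=0$ first. The first three rows of $\LL_0$ do not contain $\beta$. Once they are solved, the fourth is a Dirichlet problem for
\[
\eps^{-1}\varsigma S'(b_0)\beta-(\rho\beta_y)_y+l^2V\beta
\]
with a source in $L^2$. It bounds $\beta/\eps$ in $L^2$ and $\beta$ in $H^2$, uniformly in $\eps$.

The third and first rows give, up to source terms,
\[
\tau=-\rho\zeta_y/l,\qquad\pi=a\rho\zeta-\varsigma^2l^{-2}\rho^2\zeta_y .
\]
The second row and the condition $\pi(0)=0$ are then equivalent to the variational problem on $H^1(0,\infty)$ for the form $\varsigma^2l^{-2}D_l-\mathfrak q$, where
\[
D_l(\zeta)=\int(\rho^2\zeta_y^2+l^2\zeta^2),\qquad\mathfrak q(\zeta)=-a\int\rho_y\zeta^2-a\rho(0)\zeta(0)^2 .
\]
A weak solution lies in $H^2$. The second row then gives $\pi\in H^2$, and the first gives $\tau\in H^2$.

The form $\mathfrak q$ is compact. We have $\rho_y=-\kappa\rho^2b_0\p_yb_0$, and $b_0$ moves strictly monotonically from $H$ to $b_\Gamma$. By \eqref{unst}, $b_0^2$ increases on some interval, so $\mathfrak q$ takes positive values. Hence
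\[
\frac{\varsigma(l)^2}{l^2}:=\max_\zeta\frac{\mathfrak q(\zeta)}{D_l(\zeta)}
\]
is positive, attained, and strictly decreasing in $l$. Put $\varsigma_0=\varsigma(1)$. For $n\ge2$ and $1\le l\le n$, we get $n\varsigma_0>\varsigma(l)$. The form is then coercive, which proves (2).

At $(\varsigma_0,1)$ the form is Fredholm of index zero. Its kernel consists of solutions of a second-order equation with a Robin condition. So it is spanned by one function $\zeta_0$, which decays exponentially and has $\zeta_0(0)\ne0$. The $\varsigma$-derivative of the form at $\zeta_0$ is $2\varsigma_0D_1(\zeta_0)\ne0$. This proves (1). Conjugation by $e^{cy}$ changes these operators by $O(c)$, so both statements persist for small $c$.

For (3), the term $\Lambda$ is $O(\eps^{1/2})$ in operator norm, as in \eqref{drop}, so we omit it. The second and third rows give $\varsigma^2\zeta=-\pi_y+\tilde f$, where $\tilde f=\rho(f_2+P_yf_3)$. With $q=(\eps\pi,\beta/\eps)$, what remains is
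\[
-\varsigma^{-2}\pi_{yy}+\eps(\mathbb Mq)_1=f_3-\varsigma^{-2}\tilde f_y,\qquad
\eps(\mathbb Mq)_2-\eps\varsigma^{-1}(\rho\beta_y)_y=\varsigma^{-1}f_4 .
\]
Testing with $(\pi,\beta/\eps^2)$ gives the coercive form
\[
\int\varsigma^{-2}\pi_y^2+\mathbb Mq\cdot q+(\varsigma\eps)^{-1}\rho\beta_y^2 .
\]
The Lax--Milgram lemma bounds $\pi_y$ and $q$ in $L^2$ by $\|f\|_Z$. The equations then bound the rest of the norm of $X$.
\end{proof}

\subsection{Slowly varying modes}
Let $t'=t/L$. For $2\pi$-periodic functions of $t'$ with values in $\BB$, consider the algebra norms
\[
\sum_{h\in\mathbb Z}\exp\big(c|h|^{1/s}\big)\|\hat f(h)\|_\BB .
\]
A bound \emph{in $\WW(\BB)$} means a bound in this norm for some $c>0$ independent of $\lambda$. This is the same as a bound in a Gevrey class of index $s$ with a fixed radius. We may decrease $c$ finitely many times.

Let $\mathcal D$ be $\p_t=L^{-1}\p_{t'}$ followed by the projection onto the frequencies $|h|\le L'$. Its norm is at most $L'/L=o(1)$. Moreover
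\begin{equation}\label{trunc}
(\p_t-\mathcal D)f=O\big(\exp(-cL'^{1/s})\big)\quad\text{in $\WW$ whenever $f$ is bounded in $\WW$.}
\end{equation}

The original time is $\eps t=\eps^\iota t'$. Fix a periodic Gevrey function $\varrho$ with $\varrho(t')=t'$ on $[-1,1]$. We evaluate all coefficients of $\bar U$ at the original time $\eps^\iota\varrho(t')$. This changes nothing for $|t|\le L$. By Theorem \ref{A}, the coefficients now differ from their values at $t=0$ by $o(1)$ in $\WW(\MM^2)$.

\begin{lem}\label{wkb}
For each $N$ there are a real function $\varsigma=\varsigma_0+o(1)$ in $\WW(\R)$ and functions $\uu_1,\dots,\uu_N$, bounded in $\WW(X)$, with the following properties.
\begin{enumerate}
\item $\uu_n$ is a trigonometric polynomial of degree at most $n$ in $\ell x$. The vertical displacement of $\uu_1$ on $y=0$ is $\cos\ell x$.
\item Let $A'=\varsigma A$, and let $Q_n$ be the coefficient of $A^n$ in the Taylor series of $Q(\sum_{i<n}A^i\uu_i)$ at $\bar U$. Then, for $|t|\le L$,
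\[
A^{-n}F'(\bar U)(A^n\uu_n)+Q_n=O\big(\exp(-cL'^{1/s})\big)\quad\text{in }\WW(Z).
\]
\item Every $y$-derivative of $\uu_n$ is bounded in $\WW(L^2)$ by a power of $1/\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by $A^n$ replaces $\p_t$ by $n\varsigma+\p_t$. We solve the equations exactly with $n\varsigma+\mathcal D$ in its place, and \eqref{trunc} bounds the error.

By \eqref{conv}, on $y\le2\eps^{-3/2}$ the functions $b,P_y,\eps^2P$ differ from $b_0,a,0$ by $o(1)$ in $\WW(\MM^2)$. For nonzero wave numbers, we use a cutoff to change them to $b_0,a,0$ for $y\ge2\eps^{-3/2}$, keeping them unchanged for $y\le\eps^{-3/2}$. By \eqref{drop}, we then have
\begin{equation}\label{close}
\LL(n\varsigma+\mathcal D,l\ell)=\LL_0(n\varsigma,l)+o(1)\quad\text{as maps }\WW(X_c)\to\WW(Z_c).
\end{equation}
This holds also after one differentiation with respect to $\varsigma$, uniformly for $\varsigma$ near $\varsigma_0$ in $\WW(\R)$.

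For $n=1$, solve $\LL(\varsigma+\mathcal D,\ell)\Phi=0$ with $\zeta|_{y=0}=1$. By Lemma \ref{spec}(1), \eqref{close} and the contraction principle, there is a solution $(\Phi,\varsigma)$ within $o(1)$ of $(\Phi_0,\varsigma_0)$.

For $n\ge2$, the bounds in Lemma \ref{quad} show that $Q_n$ is bounded in $\WW(Z)$. It has degree at most $n$, its first component is odd in $x$, and the others are even. Each product that contributes to a nonzero wave number has a factor with nonzero wave number, and that factor carries the weight $e^{cy}$. So these modes of $Q_n$ are bounded in $\WW(Z_c)$, and we solve for them by Lemma \ref{spec}(2) and \eqref{close}. For the zero mode we use Lemma \ref{spec}(3) and a Neumann series on the whole interval.

At each stage, we cut off the nonzero modes within $y\le\eps^{-3/2}$. The error is $O(\exp(-c\eps^{-3/2}))$, which is smaller than the one in (2).

For (3), argue by induction on the number of derivatives, using Lemma \ref{smooth} for the coefficients. If a mode lies in $H^i_y$, the third, second and fourth rows of \eqref{mode} put $\zeta,\pi,\beta$ in $H^{i+1}_y$. The first row does the same for $\tau$, because $n\varsigma+\mathcal D$ is invertible on $\WW$.
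\end{proof}

\subsection{Proof of Theorem \ref{B}}
\noindent\textbf{Step 1: The approximate solution.} For a small constant $\theta>0$, put
\[
A(t)=\theta\exp\Big(-\int_t^{t_*}\varsigma\Big),\qquad U^a=\bar U+\sum_{n=1}^NA^n\uu_n .
\]
Since $R^s\ll L$ on $[-t_*,t_*]$, a bound in $\WW$ for a function of $t'$ implies a bound in $[\cdot]$.

Let $x_j=W_j|A^{(j)}|/A$. The equation $A'=\varsigma A$ gives
\[
x_{j+1}\le C\Big(\frac R{j+1}\Big)^s\max_{l\le j}x_l ,
\]
so $\sup_jx_j\le e^{CR}$. Applying this with $2R$ gives $[A](t)\le CAe^{CR}$. Similarly $[e^{\mathrm i\ell x}]\le Ce^{CR}$. These constants do not depend on $N$ or $\mu$.

Recall that $R=1+\mu(t_*-t)$ and $A\le\theta e^{-\varsigma_0(t_*-t)/2}$. Fix $\mu$ so small that Lemma \ref{cut} applies and $C\mu\le\varsigma_0/32$ for the constants here and in that lemma. Submultiplicativity then gives
\begin{equation}\label{harm}
[A^n\uu_n]_X(t)\le C_N\big(\theta e^{-\varsigma_0(t_*-t)/4}\big)^n .
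\end{equation}

For $\bar U$, the bounds (H2) follow from Theorem \ref{A}, and $[\TP\cc]\lesssim\eps\ll R^{-s}$. By \eqref{harm}, $U^a$ satisfies the hypotheses of Proposition \ref{newton} with constants independent of $N$, provided $\theta$ is small depending on $N$. So we can fix $\gamma\geq\varsigma_0$ first, then $N\ge4(\gamma+1)/\varsigma_0$, and then $\theta$.

\medskip\noindent\textbf{Step 2: The exact solution.} We have $F(\bar U)=0$. Lemmas \ref{quad} and \ref{wkb} give
\[
[F(U^a)]_Z(t)\le C_N\big(\theta e^{-\varsigma_0(t_*-t)/4}\big)^{N+1}+C_N\exp\big(C_Nt_*-cL'^{1/s}\big).
\]
Take $\chi$ from Lemma \ref{cut}, vanishing near $-t_*$ and equal to $1$ for $t\ge0$, and put $f=-\chi F(U^a)$. Since $t_*\ll L'^{1/s}$ and $N\varsigma_0/4\ge\gamma+1$,
\[
\|f\|_{0,Z}\le C_N\theta^{N+1}+o(1).
\]
For small $\theta$ and then small $\lambda$, Proposition \ref{newton} gives an exact solution $U$ on $[0,t_*]$. With radius $R/2$, it satisfies
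\begin{equation}\label{rem}
[U-U^a]_X(t)\lesssim\theta^2e^{-\gamma(t_*-t)}\qquad(-t_*\le t\le t_*).
\end{equation}
It is smooth by Lemma \ref{smooth}. At $t=t_*$ and $y=0$,
\[
\eta^1_x=1+O(\theta),\qquad\eta^2_x=-\theta\ell\sin\ell x+O(\theta^2).
\]
Slopes are unchanged by the scaling. So the surface has slope at least $\theta_0=\theta/2$ at the original time $t_\lambda=\eps^{1-\alpha}\to0$. Also $P_y=a+O(\theta)+o(1)$ on $y=0$ throughout.

\medskip\noindent\textbf{Step 3: Size of the initial perturbation.} On $[-t_*,t_*/2]$, estimates \eqref{harm} and \eqref{rem} give
\[
[U-\bar U]_X\lesssim e^{-\varsigma_0t_*/8}
\]
with the constant radius $\mu t_*/4$. By Lemma \ref{wkb}(3), the $y$-derivatives of $A^n\uu_n$ obey \eqref{harm} up to powers of $1/\lambda$. So those of $U^a$ and $f$ are bounded by powers of $1/\lambda$. By Lemma \ref{smooth}, the same holds for $U$, with radius $\mu t_*/8$. Interpolating between $L^2$ and $H^{2i}$, we get
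\[
[U-\bar U]_{H^i}\le\lambda^{-C_i}e^{-\varsigma_0t_*/16}.
\]

Use Lemma \ref{cut} to choose $\chi_0$ equal to $1$ near $t=0$ and to $0$ for $t\ge t_*/2$. Put $E^\lambda=\chi_0(U-\bar U)$ for $t\ge0$. This is a compatible perturbation, and $U$ has the data of $\bar U+E^\lambda$. By the choice of $\mu$,
\[
\|\TP^jE^\lambda\|_{H^i}\le\lambda^{-C_i}e^{-\varsigma_0t_*/32}\Big(\frac{j!}{(\mu t_*/8)^j}\Big)^s .
\]
In the original variables each tangential derivative costs at most $\eps^{-2}$. Hence, for every fixed $R$,
\begin{align*}
|E^\lambda|_{\bar s,R;H^i}&\le\lambda^{-C_i}e^{-\varsigma_0t_*/32}\sum_j\frac{(C_R\,\eps^{-2}t_*^{-s})^j}{j!^{\,\bar s-s}}\\
&\le\lambda^{-C_i}\exp\Big(-\frac{\varsigma_0}{32}\eps^{-\alpha}+C_R\,\eps^{-(2-\alpha s)/(\bar s-s)}\Big).
\end{align*}
By \eqref{expo} we have $\alpha\bar s>2$, that is, $(2-\alpha s)/(\bar s-s)<\alpha$. The right side is therefore $O(\exp(-c\lambda^{-\alpha/4}))$. This proves \eqref{small} and completes the proof of Theorem \ref{B}. \qed

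\end{document}
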